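\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[paper=a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
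\numberwithin{equation}{section}

\begin{document}

\title[Dynamics of Blanc's groups]{Dynamics of Blanc's groups on rational surfaces: orbit closures, stiffness and historic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three or more Jonquières involutions fixing a smooth plane cubic generate a non-elementary group of automorphisms of a rational surface. Assuming only that their base points are distinct, we classify the orbit closures and the invariant measures of this group on the complex surface, as well as the stationary measures of its finitely supported random walks. We then show, in a real and in a complex setting, that the empirical measures of a random orbit converge in probability to the Haar measure of the cubic, while almost surely they accumulate on every probability measure on the cubic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
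\tableofcontents

\section*{Introduction}

Blanc~\cite{Blanc} associated a group $\Gamma$ of automorphisms of a rational surface $X$ to a smooth plane cubic $C$ and $k$ points on it. The group fixes the strict transform $C_X$ of $C$ pointwise and preserves an infinite volume. Its dynamics is the subject of the main new theorem of Cantat and Dujardin in~\cite{CD}. For $k\geq 4$ they construct real algebraic parameters for which every orbit in $X(\R)\setminus C_X$ is dense in $X(\R)$ and every stationary measure on $X(\R)$ is carried by $C_X$. For these parameters, they show that complex orbits outside $C_X$ are infinite and that almost all of them are dense~\cite[Thm.~1.9]{CD}. They predict stiffness on the complex surface~\cite[\S 8.3]{CD}, and they ask which measures on the cubic are limits of empirical measures~\cite[Question~10.7]{CD}.

This paper extends their theorem in two directions.

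(1) We treat the complex surface, every orbit, every $k\geq 3$, and every parameter with distinct base points. The range $k\geq 3$ is optimal, since $\Gamma$ is elementary for $k\leq 2$. Two exceptional families appear, both for $k=3$. In one of them stiffness fails, and in the other there is an invariant torus of finite area.

(2) For finitely supported random walks, we answer the question on empirical measures. Both behaviors proposed in~\cite{CD} occur: convergence holds in probability, and historic behavior holds almost surely.

\section{Overview}

\subsection{Blanc's groups and their real structures}
Let $C\subset\P^2_\C$ be a smooth cubic and let $q_1,\dots,q_k\in C$, with $k\geq 3$. Let $\sigma_i$ be the birational involution that preserves the general line through $q_i$ and fixes its two other intersection points with $C$. Its set of base points $B_i$ consists of $q_i$ and the four ramification points $p_{i,1},\dots,p_{i,4}$ of the projection of $C$ from $q_i$. Our standing hypothesis is
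\begin{itemize}
\item[(Hyp)] the $5k$ points $q_i$, $p_{i,m}$ are distinct.
\end{itemize}
The parameters $(C,q_1,\dots,q_k)$ satisfying (Hyp) form an irreducible variety $\mathcal B_k$. On the blow-up $X$ of the $5k$ points, the $\sigma_i$ are automorphisms. They generate a non-elementary group $\Gamma$, the free product of $k$ copies of $\Z/2\Z$. This group preserves a rational $2$-form $\Omega$ with divisor $-C_X$ (see~\cite{Blanc} and~\cite[\S 7]{CD}).

A parameter is \textbf{collinear} if $k=3$ and the $q_i$ lie on a line. In that case $M$ denotes the strict transform of this line; otherwise $M=\emptyset$.

A \textbf{compatible real structure} is an antiholomorphic involution $s$ of $X$ that commutes with all elements of $\Gamma$ and has a non-empty fixed locus $X_s$. The restriction of $|\Omega|$ to $X_s$ is an invariant measure $\vol_s$, which is finite exactly when $X_s\cap C_X=\emptyset$. We say that $s$ is
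\begin{itemize}
\item \textbf{linear} if, in some homogeneous coordinates, $C$ and the $q_i$ are real and $s$ is complex conjugation;
\item \textbf{toric} if $k=3$ and, in some homogeneous coordinates, the $q_i$ are the coordinate points and $s[z_1:z_2:z_3]=[1/\bar z_1:1/\bar z_2:1/\bar z_3]$.
\end{itemize}

\subsection{Orbit closures}
Let $F$ be the set of points of $X\setminus C_X$ whose $\Gamma$-orbit is finite.

\begin{thm}\label{thm:orbits}
For every $k\geq 3$ and every parameter in $\mathcal B_k$, the following properties hold.
\begin{enumerate}
\item The set $F$ is finite, and its cardinality is bounded by an absolute constant. It is empty for all parameters in a dense Zariski open subset of $\mathcal B_k$.
\item There are finitely many compatible real structures. Each is linear or toric.
\item If $x\notin C_X\cup M\cup F$, the closure of $\Gamma\cdot x$ is either $X$ or the real locus $X_s$ of a compatible real structure.
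\end{enumerate}
\end{thm}

For general non-elementary groups with parabolic elements, the accumulation set of a non-dense orbit is a real analytic surface outside an algebraic subset~\cite[\S 8]{CDinv}. Such surfaces need not lie in any real locus, and they may have boundary~\cite[\S\S 9--10]{CDinv}. Theorem~\ref{thm:orbits} rules out both phenomena for Blanc's groups. The finiteness of $F$ was known over $\overline\Q$, and its emptiness for suitable algebraic parameters with $k\geq4$ \cite[Prop.~8.2 and~8.3]{CD}.

\smallskip
\noindent\textbf{Notes on the proof.--} The group contains twists along infinitely many genus $1$ fibrations. The cross-ratio of the tangent directions of four of them, a classical invariant of webs, must be real along an invariant real surface. This makes the Schwarz reflection in that surface algebraic, and a fundamental group computation makes it single-valued. For finite orbits we use the relative Manin--Mumford theorem of Gao and Habegger~\cite{GH}, followed by a degeneration argument. The link between finite orbits and relative Manin--Mumford is due to Corvaja, Tsimerman and Zannier~\cite{CTZ}; see also~\cite{DTA}.

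\subsection{Invariant and stationary measures}
Let $\nu$ be a probability measure whose support generates $\Gamma$. The moment condition of~\cite{CD} is
\begin{equation}\tag{M}
\int\big(\log\|g\|_{C^1}+\log\|g^{-1}\|_{C^1}\big)\,d\nu(g)<\infty .
\end{equation}

\begin{thm}\label{thm:measures}
For every $k\geq 3$ and every parameter in $\mathcal B_k$, the following properties hold.
\begin{enumerate}
\item The ergodic $\Gamma$-invariant probability measures on $X$ are the Dirac masses on $C_X$, the uniform measures on the orbits in $F$, and the normalized measures $\vol_s$, where $s$ is toric and $X_s\cap C_X=\emptyset$.
\item If $\nu$ has finite support, every ergodic $\nu$-stationary measure on $X$ is invariant, with one exception: for a collinear parameter, $M$ carries a unique stationary measure, and it is not invariant. For measures carried by a real locus $X_s$, Condition~{\rm(M)} can replace the finiteness of the support.
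\end{enumerate}
\end{thm}

Thus, for $k\geq4$, a parameter outside a proper algebraic subset, and a finitely supported $\nu$, all stationary measures on the complex surface are carried by $C_X$. Likewise, Assertions (5) to (8) of~\cite[Thm.~1.9]{CD} hold for every $k\geq3$ and all real parameters outside a proper algebraic subset. We add nothing to Assertion (9), which concerns $H^1(X(\R);\R)$.

The new part of Theorem~\ref{thm:measures} is Assertion~(1). Invariance of Zariski diffuse stationary measures is deduced from~\cite{CDstiff} and from a preprint of Brown, Eskin, Filip and Rodriguez Hertz~\cite{BEFR}. Roda~\cite{Roda} combined these works for groups without invariant curves. We use~\cite{BEFR} only for stationary measures outside the real loci.

All the exceptions in the two theorems occur.

\begin{eg}\label{eg:collinear}
For a collinear parameter, put $q_1,q_2,q_3$ at $1,0,\infty$ on $M$. The involutions act by $-z$, $2-z$ and $z/(2z-1)$. They generate a non-elementary group of Möbius transformations. So $M$ contains no finite orbit and, by Furstenberg's theorem, carries a unique stationary measure, which is not invariant.
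\end{eg}

\begin{eg}\label{eg:toric}
The cubics through the coordinate points have equations
\[
c+\sum_{i\neq j}c_{ij}\,z_i/z_j=0 .
\]
Those with $c_{ji}=\overline{c_{ij}}$ and $c>\sum|c_{ij}|$ form a Zariski dense family, so most of them are smooth and satisfy (Hyp). They are invariant under the toric involution and miss the torus $|z_1|=|z_2|=|z_3|$. This torus therefore carries a smooth $\Gamma$-invariant probability measure. If instead $c_{ji}=c_{ij}$, the points $[\pm1:\pm1:1]$ form a finite orbit.
\end{eg}

\subsection{Empirical measures}
We work on $X(\K)$ in one of two settings:
\begin{itemize}
\item[(R)] $\K=\R$, the cubic and the $q_i$ are real, and $C(\R)$ is connected;
\item[(C)] $\K=\C$, and $C$ is not isogenous to its complex conjugate.
\end{itemize}
Let $\leb_C$ be the Haar probability measure of $C_X(\K)$. Given $x_0\in X(\K)$ and independent elements $f_0,f_1,\dots$ of law $\nu$, set
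\[
x_{n+1}=f_n(x_n),\qquad \mu_n=\frac1n\sum_{j=0}^{n-1}\delta_{x_j}.
\]

\begin{thm}\label{thm:empirical}
In setting {\rm(R)} or {\rm(C)}, assume that the parameter is not collinear and that $F\cap X(\K)=\emptyset$. Let $\nu$ have finite support generating $\Gamma$. Then for every $x_0\in X(\K)\setminus C_X$:
\begin{enumerate}
\item $\mu_n$ converges to $\leb_C$ in probability; in particular $\frac1n\sum_{j<n}\nu^{*j}*\delta_{x_0}\to\leb_C$;
\item almost surely, the cluster values of $(\mu_n)$ are exactly the probability measures on $C_X(\K)$;
\item almost surely, $(x_n)$ returns infinitely often to a fixed compact subset of $X(\K)\setminus C_X$. If $\supp(\nu)$ generates $\Gamma$ as a semigroup, $(x_n)$ is almost surely dense in $X(\K)$.
\end{enumerate}
\end{thm}

The hypotheses cover the real examples of~\cite{CD}. By Theorem~\ref{thm:orbits}, they also cover almost every complex parameter, for every $k\geq3$.

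\smallskip
\noindent\textbf{Notes on the proof.--} At distance $\rho$ from the cubic, the walk makes steps of size $\rho$, so on the time scale $\rho^{-2}$ it approximates a diffusion on the normal bundle. The invariance of $\Omega$ gives this diffusion a positive harmonic function of size $\rho^{-2}$. From it we build Lyapunov functions showing that $\E[\rho(x_n)^{-2}]=o(n)$, whereas $\limsup\rho(x_n)^{-2}/n>0$ almost surely. The first estimate gives (1) and the second gives (2). Homogeneous Lyapunov functions near an invariant submanifold go back to Khasminskii and to Baxendale and Stroock~\cite{BS}.

\section{Invariant curves and parabolic automorphisms}

\subsection{Invariant curves}
Let $E_r$ be the exceptional curve over a base point $r$, let $\bfe_r$ be its class, and let $\bfe_0$ be the class of a line. The lines through $q_i$ define a fibration $\eta_i\colon X\to\P^1$ with fiber class $\bff_i=\bfe_0-\bfe_{q_i}$. We recall three facts from~\cite[\S\S 7.2--7.3]{CD}.
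\begin{itemize}
\item If $r\notin B_i$, then $\sigma_i(E_r)=E_r$.
\item If $p=p_{i,m}$, then $E_p+\sigma_i(E_p)$ is a fiber of $\eta_i$.
\item If $d\bfe_0-\sum n_r\bfe_r$ is fixed by $\sigma_i^*$, the four numbers $n_{p_{i,m}}$ have a common value $m_i$, and $n_{q_i}=d-2m_i$.
\end{itemize}
Set $D=C_X\cup M$. Note that $C_X^2=9-5k\leq-6$, and that $M^2=-2$ when $M\neq\emptyset$.

\begin{lem}\label{lem:curves}
Every curve invariant under a finite index subgroup of $\Gamma$ is contained in $D$. The complement $X\setminus D$ is simply connected.
\end{lem}

The first assertion is~\cite[Lem.~7.3]{CD}, except that the collinear case has to be added to that statement.

\begin{proof}
It suffices to consider a reduced $\Gamma$-invariant curve $U$ not containing $C_X$. In the above notation, its class satisfies $d\geq0$ and $2m_i=U\cdot\bff_i\geq0$. Moreover
\[
0\leq U\cdot C_X=-(k-3)d-2\sum m_i .
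\]
Hence all $m_i$ vanish, $d>0$, and $k=3$. So $U$ contains a non-exceptional component on which every $\eta_i$ is constant. The parameter is therefore collinear and $[U]=d[M]$. Since $M^2<0$, we get $U=M$.

The complement of a nodal plane curve has abelian fundamental group~\cite{Deligne}. So the fundamental group of the complement of $C$, or of $C$ and a transverse line, is generated by a meridian of $C$. It surjects onto $\pi_1(X\setminus D)$, where this meridian bounds a disk in $E_{p_{1,1}}\setminus C_X\simeq\C$.
\end{proof}

\subsection{Two involutions}
Let $\varepsilon_g=\pm1$ be the parity of the word length of $g\in\Gamma$. It is the scalar by which $g$ acts on the normal bundle $N$ of $C_X$. If $\varepsilon_g=1$, then $Dg-\id$ induces a morphism $N\to TC_X$. We trivialize $TC_X$ by the residue of $\Omega$ and obtain a section $a_g$ of $N^{-1}$. The same definition applies on any other model where $g$ is regular. Set $g_{ij}=\sigma_i\sigma_j$ and $a_{ij}=a_{g_{ij}}$.

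In the next lemma (Hyp) is not needed: $C$ is any smooth cubic and $q_i\neq q_j$. The map $(\eta_i,\eta_j)$ embeds $C$ in $\P^1\times\P^1$ as a smooth curve of bidegree $(2,2)$. Its two projections have eight distinct ramification points. Let $Y_{ij}$ be the blow-up of these points and $C_Y$ the strict transform of the curve, so that $C_Y^2=0$.

\begin{lem}\label{lem:pair}
The involutions $\sigma_i$, $\sigma_j$ are automorphisms of $Y_{ij}$ depending holomorphically on the parameters, and $a_{ij}$ has no zero on $C_Y$. The curve $C_Y$ is a fiber of a non-isotrivial genus $1$ fibration $\pi_{ij}$, and $g_{ij}$ acts on every smooth fiber by a translation.
\end{lem}

\begin{proof}
Near a ramified fiber of $\eta_i$, the curve can be written $z^2=w$ with $w=\eta_i$, and then $\sigma_i(w,z)=(w,w/z)$. One blow-up makes this map regular. It stays regular when further points of the fixed curve are blown up. At a general point of $C_Y$, the differentials of $\sigma_i$ and $\sigma_j$ have distinct $(-1)$-eigenlines. So $a_{ij}$ is a non-zero section of a line bundle of degree $0$, and it vanishes nowhere.

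Identify $\P^1$ with the conic $\bfu\cdot\bfu=0$ in $\P^2$. The curve then has an equation $\bfu^TA\bfv=0$, where $A$ is a $3\times3$ matrix. The first projection ramifies where $\bfv$ is proportional to $A^T\bfu$. At such a point $\bfu^T\cof(A)\bfv=0$, because $\cof(A)A^T=(\det A)I$. The same holds for the second projection. Hence the curves given by $A_b=A+b\cof(A)$ contain the eight points.

The curve given by $A_b$ is a double cover of the conic, branched where $\bfu^TA_bA_b^T\bfu=0$. By the classical theory of pencils of conics, the four branch points are distinct exactly when $A_bA_b^T$ has distinct eigenvalues, and their cross-ratio is that of these eigenvalues and $\infty$. Let $\alpha_1,\alpha_2,\alpha_3$ be the eigenvalues of $AA^T$, which are distinct. We have
\[
A_bA_b^T=AA^T+2b(\det A)I+b^2\cof(AA^T),
\]
so the cross-ratio equals
\[
\frac{(\alpha_1-\alpha_2)(1-b^2\alpha_3)}{(\alpha_1-\alpha_3)(1-b^2\alpha_2)} .
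\]
It is not constant. Since $C_Y^2=0$, the pencil defines a non-isotrivial fibration $\pi_{ij}$, with $C_Y=\pi_{ij}^{-1}(0)$.

The map induced by $g_{ij}$ on the base preserves the $j$-invariant, so it has finite order. It is tangent to the identity at $0$, so it is the identity. On fibers near $C_Y$ the map $g_{ij}$ is close to the identity, hence is a translation. By continuation this holds on all smooth fibers.
\end{proof}

We return to (Hyp). Let $M_{ij}\subset X$ be the strict transform of the line $(q_iq_j)$, and $r_{ij}$ the third intersection point of this line with $C$. By (Hyp), $r_{ij}\notin B_i\cup B_j$. One obtains $X$ from $Y_{ij}$ by blowing up points of the cubic: first $r_{ij}$, which creates $M_{ij}$, then the points of the $B_l$ with $l\neq i,j$. On $Y_{ij}$, both $a_{ij}$ and the normal derivative of $\pi_{ij}$ are nowhere zero, and each blow-up adds a simple zero to both. Thus on $X$ these two sections are proportional, and
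\begin{equation}\label{eq:div}
\operatorname{div}(a_{ij})=r_{ij}+\sum_{l\neq i,j}B_l .
\end{equation}

\begin{lem}\label{lem:a}
The sections $a_{ij}$ have no common zero on $C_X$. For distinct $i,j,l$, the function $a_{il}/a_{ij}$ is not constant.
\end{lem}

\begin{proof}
By~\eqref{eq:div}, $a_{ij}$ does not vanish on $B_j$, while $a_{il}$ does. A common zero outside the base points would equal both $r_{12}$ and $r_{13}$, and these are distinct.
\end{proof}

\subsection{Twists}
A \textbf{twist} is a conjugate $h$ of some $g_{ij}$ in $\Gamma$, and $\pi_h$ denotes its fibration. Twists are parabolic automorphisms~\cite[\S 7.4]{CD}. Since $\Gamma$ is non-elementary, they give infinitely many fibrations. We use the following standard facts~\cite[\S 3]{CDinv}.
\begin{itemize}
\item[(T1)] Over a disk $\Delta$ of regular values, $\pi_h$ has a real analytic trivialization $\Delta\times\R^2/\Z^2$ in which $h(b,z)=(b,z+\tau(b))$, with $\tau$ real analytic.
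\item[(T2)] The translation is minimal on a dense set of fibers. It has finite order on only countably many.
\item[(T3)] The fiber class spans the only isotropic line fixed by a non-trivial power of $h^*$. So a holomorphic or antiholomorphic automorphism commuting with such a power permutes the fibers.
\end{itemize}

\section{Finite orbits}

\subsection{A uniform bound}
We use the following theorem of Gao and Habegger~\cite[Thm.~1.1]{GH}. \emph{Let $\mathcal A$ be an abelian scheme of relative dimension $n$ over a smooth irreducible complex quasi-projective variety. Let $W\subset\mathcal A$ be an irreducible subvariety whose multiples $[m]W$ have Zariski dense union. If torsion points are Zariski dense in $W$, then $\dim W\geq n$.}

\begin{lem}\label{lem:RMM}
Let $\mathcal V\subset\mathcal B_k$ be an irreducible subvariety, possibly a point, and let $\mathcal X\to\mathcal V$ be the family of surfaces over it. Outside a proper algebraic subset of $\mathcal X$, every point lies on a smooth fiber of some twist, on which this twist has infinite order.
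\end{lem}

\begin{proof}
Take $n=\dim\mathcal X+1$ twists $h_1,\dots,h_n$ with distinct fiber classes. For $x$ in a smooth dense open subset of $\mathcal X$, the $n$ fibers through $x$ are elliptic curves with origin $x$. Their product is an abelian scheme with the section $x\mapsto(h_1(x),\dots,h_n(x))$.

By Lemma~\ref{lem:pair}, the $j$-invariants of any two factors are algebraically independent on each surface of the family. So the generic factors are pairwise non-isogenous. No coordinate of the section is torsion, hence its multiples are Zariski dense. The section has dimension $n-1$, so its torsion points are not Zariski dense.
\end{proof}

Let $\mathcal Z\subset\mathcal X$ be the Zariski closure of the union of the sets $F=F_b$, $b\in\mathcal V$. It is $\Gamma$-invariant, and it is a proper subset by Lemma~\ref{lem:RMM}. Consider a parameter $b$ such that the fiber $\mathcal Z_b$ is not the whole surface. By Lemma~\ref{lem:curves} and Example~\ref{eg:collinear},
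\begin{equation}\label{eq:Fb}
\mathcal Z_b\setminus D\ \text{ is finite and equal to } F_b .
\end{equation}
So $|F_b|$ is bounded on a dense open subset of $\mathcal V$. By noetherian induction, it is bounded on $\mathcal B_k$.

We shall use the following observation twice.
\begin{itemize}
\item[($*$)] Suppose that $a_g(r)\neq0$, and blow up $r$. Then $g$ acts on the exceptional curve by a non-trivial unipotent map, whose only periodic point lies on the strict transform of the cubic.
\end{itemize}
By ($*$) and Lemma~\ref{lem:a}, the set $F$ injects into the corresponding set for $(C,q_1,q_2,q_3)$. The bound is therefore independent of $k$, and the next proposition completes the proof of Theorem~\ref{thm:orbits}(1).

\subsection{Generic absence of finite orbits}

\begin{pro}\label{pro:generic}
The set $F$ is empty on a dense Zariski open subset of $\mathcal B_3$.
\end{pro}

\begin{proof}
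Put the $q_i$ at the coordinate points and let $X_0$ be their blow-up. It is the union of the torus $T=(\C^*)^2$ and a hexagon, whose sides are the $E_{q_i}$ and the $M_{ij}$. The cubics through the $q_i$ form a space $\P^6$. Let $\mathcal U\subset\P^6$ be the set of smooth ones.

By~\eqref{eq:Fb}, the sets $F_b$ form a finite étale cover of a dense open set $\mathcal U'\subset\mathcal U$. Suppose that its degree $d$ is positive. After shrinking $\mathcal U'$, we have $r_{ij}\notin B_l$, so each $X\to Y_{ij}$ blows up distinct points. By ($*$), the image of $F_b$ in $Y_{ij}$ avoids $C_Y$. In particular $F_b$ is a subset of $T\setminus C$.

Let $b_0$ be a general point of an irreducible hypersurface of $\mathcal U$, and let $b\in\mathcal U'$ tend to $b_0$ along a holomorphic arc. After a base change, the points of $F_b$ form $d$ holomorphic branches with limits in $X_0$. Steps 1 and 2 show that these limits lie in $T$.

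\smallskip
\noindent\textbf{Step 1.--} Take local coordinates $(t,y)$ on $Y_{ij}$, depending holomorphically on $b$, with $C_Y=\{y=0\}$. For $n=d!$ we have
\[
t\circ g_{ij}^n-t=y\,(n\,a_{ij}+O(y)),\qquad a_{ij}\neq0 .
\]
Hence no branch converges to $C_Y$. In other words, $(\eta_i,\eta_j)$ cannot send a limit point to a point of the cubic that is unramified for both projections.

Each side of the hexagon is contracted by some $(\eta_i,\eta_j)$ to a point of the cubic. Each of the two fibers containing this side consists of the side and an adjacent one. So the image point is ramified only if the cubic $C_{b_0}$ passes through an end of the side. Therefore a side with no end on $C_{b_0}$ contains no limit point.

\smallskip
\noindent\textbf{Step 2.--} As $b_0$ is general in a hypersurface, $C_{b_0}$ contains at most one vertex. Suppose that it contains one. In the toric chart $(u,v)\in\C^2$ centered there, the three fibrations are $u$, $v$ and $w=uv$. After rescaling $u$ and $v$, the cubic $C_b$ is
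\[
c_0+u+v+c\,uv+c_1u^2v+c_2uv^2+c_3u^2v^2=0,
\]
where $c_0\to0$, and $c(b_0)\neq0$ because $b_0$ is general in $\{c_0=0\}$. By Step~1, all limit points lie in this chart, and none is the origin.

Let $I$ and $J$ be the sets of branches converging to $\{v=0\}$ and to $\{u=0\}$ respectively. Set $\alpha=\lim 1/u$ on $I$, $\beta=\lim1/v$ on $J$, and $\kappa=\lim c_0/w\in\C\cup\{\infty\}$ on both.

Put $U=(1+c_1w)u$, $V=(1+c_2w)v$ and $\ell=c_0+cw+c_3w^2$. On a fiber of $w$, the product $UV$ and the number $\ell$ are constant, and the cubic is $U+V+\ell=0$. The involution along $w$ is thus given by
\[
U'=-\frac{U(\ell+2V)}{2U+\ell},\qquad \frac1{V'}=-\frac{\ell/V+2}{2U+\ell}.
\]
Along a branch in $I$ we get $U'\to0$. If $\kappa=\infty$, then also $V'\to0$, which is excluded. So $\kappa$ is finite. By symmetry, this involution exchanges $I$ and $J$, and corresponding branches satisfy
\begin{equation}\label{eq:sum}
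\alpha+\beta=-\tfrac12\big(\kappa+c(b_0)\big).
\end{equation}
The involution along $v$ is given by
\[
u'=-\frac{(1+cv+c_2v^2)u+2(c_0+v)}{2(c_1v+c_3v^2)u+1+cv+c_2v^2}.
\]
It permutes $I$ and changes $(\alpha,\kappa)$ into $(-\alpha,-\kappa)$. Symmetrically, the involution along $u$ permutes $J$ and changes $\beta$ into $-\beta$. Summing~\eqref{eq:sum} over $I$ gives $c(b_0)|I|=0$. Hence $I$ and $J$ are empty.

\smallskip
\noindent\textbf{Step 3.--} The rational function $\mathcal N(b)=\prod_{x\in F_b}(z_1/z_2)(x)$ therefore has no zero and no pole on $\mathcal U$. The set $\P^6\setminus\mathcal U$ has only one component of codimension $1$. Indeed, a singularity at $q_i$ imposes two conditions. A singularity at any other given point imposes three independent linear conditions, as $-K_{X_0}$ is very ample, so these cubics form an irreducible family. It follows that $\mathcal N$ is constant. But $T$ acts on $\mathcal U$ and multiplies $\mathcal N$ by the character $(z_1/z_2)^d$. This contradicts $d>0$.
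\end{proof}

\section{Invariant real surfaces and orbit closures}

A \textbf{patch} is a connected, locally closed, totally real, real analytic surface $\Sigma\subset X$ contained in some closed $\Gamma$-invariant set $K\neq X$. Every non-empty open subset of a patch is Zariski dense in $X$.

\subsection{Cross-ratios}

\begin{lem}\label{lem:minimal}
A closed invariant set $K\neq X$ meets no smooth fiber on which a twist is minimal.
\end{lem}

\begin{proof}
Otherwise $K$ contains this fiber, so it meets every fiber of a twist with a different fibration. By (T2), $K=X$.
\end{proof}

\begin{lem}\label{lem:cross}
There is a dominant rational map $\Phi\colon X\dashrightarrow\C^2$ that takes real values on every patch.
\end{lem}

\begin{proof}
Let $\Sigma$ be a patch and $h$ a twist. By Lemma~\ref{lem:minimal} and (T2), $\pi_h(\Sigma)$ has empty interior. So $\ker d\pi_h$ meets $T_x\Sigma$ non-trivially at every $x\in\Sigma$. Where $d\pi_h\neq0$, this kernel is therefore a real line of $T_xX=T_x\Sigma\otimes\C$. Hence, for four such fibrations, the cross-ratio
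\[
\chi=\frac{(d\pi_1\wedge d\pi_2)(d\pi_3\wedge d\pi_4)}{(d\pi_1\wedge d\pi_3)(d\pi_2\wedge d\pi_4)}
\]
is real on $\Sigma$.

Choose $\pi_1=\pi_{12}$, $\pi_2=\pi_{12}\circ\sigma_3$, $\pi_3=\pi_{13}$ and $\pi_4=\pi_{13}\circ\sigma_2$. The fiber of $\pi_{12}$ containing $C_X$ contains $E_{p_{3,1}}$ but not its image under $\sigma_3$. So $\pi_1$ and $\pi_2$ are distinct fibrations, and likewise $\pi_3$ and $\pi_4$. Take coordinates $(t,y)$ at a general point of $C_X=\{y=0\}$. Up to $O(y^2)$ and constant factors, the four functions are $a_{12}y$, $-a_{12}y$, $a_{13}y$ and $-a_{13}y$. Each factor in the numerator of $\chi$ is thus divisible by $y^2$. By Lemma~\ref{lem:a}, each factor in the denominator vanishes to order exactly $1$. So $\chi$ vanishes on $C_X$ without being identically zero, and it is not constant.

Suppose that every $\chi\circ g$, $g\in\Gamma$, were algebraically dependent on $\chi$. Then $\Gamma$ would fix the class of a component of a general level curve of $\chi$. This class has non-negative self-intersection, which is impossible for a non-elementary group. We can thus take $\Phi=(\chi,\chi\circ g)$ for some $g$.
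\end{proof}

\subsection{Extension of the Schwarz reflection}

\begin{pro}\label{pro:reflection}
Every patch lies in the fixed locus of a compatible real structure. There are finitely many compatible real structures.
\end{pro}

\begin{proof}
Let $\overline X$ be the complex conjugate variety; it has the same points as $X$. For a patch $\Sigma$, let $S_\Sigma$ be the Zariski closure of $\{(x,x);\ x\in\Sigma\}$ in $X\times\overline X$. It is irreducible and dominates both factors.

\smallskip
\noindent\textbf{Step 1.--} Let $U$ be a dense Zariski open set on which $\Phi$ is étale. The equation $\Phi(x)=\overline{\Phi(x')}$ defines an algebraic surface in $U\times\overline U$. By Lemma~\ref{lem:cross}, $S_\Sigma$ is the closure of one of its components. So there are only finitely many $S_\Sigma$. They include the graphs of all compatible real structures, which proves the second assertion. The group $\Gamma$ permutes them, so a normal subgroup $\Gamma'$ of finite index preserves each one.

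\smallskip
\noindent\textbf{Step 2.--} The normalization of $X$ in the function field of $S_\Sigma$ is a finite $\Gamma'$-equivariant cover of $X$. By purity, its branch locus is a $\Gamma'$-invariant curve or is empty. By Lemma~\ref{lem:curves}, the cover has degree $1$. The same holds for the second projection. Thus $S_\Sigma$ is the graph of a birational map $s\colon X\dashrightarrow\overline X$ that commutes with $\Gamma'$ and fixes $\Sigma$ pointwise. The holomorphic map $s\circ s$ is the identity on $\Sigma$, hence everywhere.

Suppose that $s^{-1}$ is not a morphism. Then a minimal resolution of $s$ contains a $(-1)$-curve that is contracted in the target and not in the source. Its image in the source has self-intersection at least $-1$ and is contracted by $s$. But the union of the curves contracted by $s$ is $\Gamma'$-invariant. So they are components of $D$, of self-intersection at most $-2$. This contradiction shows that $s$ is an antiholomorphic involution of $X$.

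\smallskip
\noindent\textbf{Step 3.--} By Lemma~\ref{lem:curves}, $s$ preserves $C_X$. The automorphism $c=s\sigma_is\sigma_i$ therefore fixes $C_X$ pointwise, with unipotent differential. It commutes with $\Gamma'$, because $\Gamma'$ is normal. By (T3), it fixes the sum of the fiber classes of $\pi_{12}$ and $\pi_{13}$, which has positive self-intersection. So $c^*$ has finite order. An automorphism acting trivially on cohomology comes from a projective transformation preserving $C$, so $c$ has finite order too. Linearizing $c$ at a point of $C_X$ gives $c=\id$. Thus $s$ commutes with $\Gamma$.
\end{proof}

\begin{lem}\label{lem:types}
Every compatible real structure $s$ is linear or toric.
\end{lem}

\begin{proof}
Let $i,j,l$ be distinct. By (T3), $s$ permutes the components other than $C_X$ of $\pi_{jl}^{-1}(0)$. These are $M_{jl}$ and the $E_r$ with $r\notin B_j\cup B_l$. On this set, consider the $s$-equivariant map $E\mapsto[E]+\sigma_i^*[E]$. Its value is $\bff_i$ on the four curves $E_{p_{i,m}}$. On the $E_r$ with $r\notin B_i$ it takes the distinct values $2\bfe_r$. Only two other curves remain, so $\bff_i$ is the only value taken at least four times. Hence $s$ preserves each fibration $\eta_i$.

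The $E_{p_{i,m}}$ are the only $(-1)$-curves contracted by all these fibrations. So $s$ descends to the blow-up $X_0$ of the points $q_i$. On $X_0$, consider the curves contracted by every $\eta_j$, $j\neq i$, but not by $\eta_i$. One is $E_{q_i}$. The only other candidate is a line through all the $q_j$, $j\neq i$, and it has self-intersection $2-k$. So if $k\geq4$, or if the parameter is collinear, $s$ preserves every $E_{q_i}$. Whenever this happens, $s$ descends to an antiholomorphic involution of $\P^2$ fixing the $q_i$, and it is linear.

In the remaining case, $k=3$ and $s(E_{q_i})=M_{jl}$ for some $i$. The curves $s(E_{q_i})$ are disjoint, so this holds for every $i$. Composing $s$ with the standard quadratic involution shows that $s[z]=[c_1/\bar z_1:c_2/\bar z_2:c_3/\bar z_3]$. Since $X_s$ is Zariski dense, we can rescale the coordinates so that $[1:1:1]$ is fixed. Then $s$ is toric.
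\end{proof}

\subsection{Orbit closures}

\begin{lem}\label{lem:fill}
If a closed invariant set $K$ contains a non-empty open subset of $X_s$, then it contains $X_s$.
\end{lem}

\begin{proof}
Let $O$ be the interior of $K\cap X_s$ in $X_s$, and let $h$ be a twist. Outside the singular fibers, $X_s$ is a locally trivial bundle of circles, with at most two circles in each fiber of $\pi_h$. The map $h^2$ rotates each circle, and the angle is irrational with countably many exceptions. So if one circle meets $O$, a dense set of nearby circles lies in $K$, and this circle lies in $O$.

Let $Z$ be the set of points at which no two twists have smooth and transverse fibers. It is a proper invariant algebraic set, so it lies in the union of $D$ and a finite set $Z_0$. Near a point of $X_s\setminus Z$, the set $O$ is saturated for two transverse foliations. Hence $O$ is open and closed in $X_s\setminus(D\cup Z_0)$. Near a point of $X_s\cap C_X$, the involution $\sigma_1$ exchanges the two sides of this curve. Finally, $X_s\setminus(M\cup Z_0)$ is connected, by Lemma~\ref{lem:types}. Hence $K\supset X_s$.
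\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:orbits}]
Only Assertion~(3) remains. Let $x\notin D\cup F$, and suppose that $K=\overline{\Gamma\cdot x}$ is not $X$. The orbit is Zariski dense by Lemma~\ref{lem:curves}. By Lemma~\ref{lem:RMM}, we may assume that $x$ lies on a smooth fiber on which a twist has infinite order. Then $K$ contains a real analytic circle $\gamma$ through $x$ in this fiber.

Let $h$ be a twist with a different fibration. Choose an arc $\gamma_0\subset\gamma$ that $\pi_h$ embeds in a disk of regular values, and use (T1). By Lemma~\ref{lem:minimal}, each point $b\in\pi_h(\gamma_0)$ satisfies a relation $m\cdot\tau(b)\in\Z$ with $m\in\Z^2\setminus\{0\}$. There are countably many such relations, so by analyticity one of them holds on the whole arc. Let $G$ be the identity component of $\{z\in\R^2/\Z^2;\ m\cdot z=0\}$. By (T2), $K$ contains $z+G$ for all but countably many $z\in\gamma_0$. Being closed, it contains the surface $\Sigma=\gamma_0+G$.

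Each tangent plane of $\Sigma$ is spanned by a vector in $\ker d\pi_h$ and a vector outside it. So $\Sigma$ is totally real, and it is a patch. By Proposition~\ref{pro:reflection}, $\Sigma\subset X_s$ for some $s$. By analyticity $\gamma\subset X_s$, so $x\in X_s$ and $K\subset X_s$. Lemma~\ref{lem:fill} gives $K=X_s$.
\end{proof}

\section{Invariant measures and stiffness}

\subsection{Proof of Theorem~\ref{thm:measures}(1)}
Let $\mu$ be an ergodic invariant probability measure. By~\cite[Thm.~A]{CDinv}, one of the following holds:
\begin{itemize}
\item $\mu$ is carried by a finite orbit or by an invariant curve;
\item $\mu$ has a real analytic density on an invariant totally real analytic surface of $X\setminus Z$;
\item $\mu$ has a real analytic density on $X\setminus Z$.
\end{itemize}
Here $Z$ is a proper invariant algebraic set of measure zero. The first case is settled by Lemma~\ref{lem:curves} and Example~\ref{eg:collinear}.

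In the second case, choose a patch $\Sigma$ on which the density is positive. By Proposition~\ref{pro:reflection}, it is an open subset of some $X_s$. By ergodicity, $\mu$ is carried by $\Gamma\cdot\Sigma$, and its density with respect to $\vol_s$ is constant there. By Theorem~\ref{thm:orbits}, $\Gamma\cdot\Sigma$ contains $X_s\setminus(D\cup F)$. So $\mu$ is proportional to $\vol_s$, which must be finite. A real cubic has real points, so $s$ is toric and $X_s\cap C_X=\emptyset$. Conversely, for such an $s$, almost every ergodic component of $\vol_s$ is non-atomic and carried by $X_s$. It is then proportional to $\vol_s$, which is therefore ergodic.

In the third case, the same argument makes $\mu$ proportional to $\Omega\wedge\overline\Omega$. This is impossible because that measure is infinite. \qed

\subsection{Proof of Theorem~\ref{thm:measures}(2)}
Let $\mu$ be an ergodic stationary measure. If $\mu$ has atoms, those of maximal mass form a finite invariant set, and $\mu$ is invariant. If $\mu$ has no atom but charges a curve, the irreducible curves of maximal mass form an invariant curve. Then $\mu$ is carried by $M$, and Example~\ref{eg:collinear} applies.

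Assume now that $\mu$ gives no mass to proper algebraic subsets. Since $\Omega$ is invariant, the Lyapunov exponents are $\pm\lambda$ for some $\lambda\geq0$ \cite[Prop.~10.2]{CD}. We use two results.
\begin{itemize}
\item[(a)] Suppose that $\nu$ has finite support, and that the real tangent bundle has no invariant $\mu$-measurable subbundle on which the sum of the exponents is negative. Then $\mu$ is invariant~\cite[\S 1.1]{BEFR}.
\item[(b)] Suppose that $\lambda>0$, and that the stable line $E^s_\omega(x)$ does not depend on the random sequence $\omega$. Then $\mu$ is invariant (\cite{CDstiff}; see~\cite[Thm.~1.7]{CD}).
\end{itemize}
If (a) does not apply, there is an invariant real subbundle $W$ with negative sum, and $\lambda>0$. Each exponent has real multiplicity $2$. So either $W\subset E^s$, or $W$ has dimension $3$ and contains $E^s$. Accordingly $E^s=W+iW$ or $E^s=W\cap iW$, and (b) applies.

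Finally, suppose that $\mu$ is carried by $X_s$ and that $\nu$ only satisfies (M). Step~3 of the proof of~\cite[Thm.~10.3]{CD}, which rests on~\cite{BR}, shows that $\mu$ is invariant or absolutely continuous. Step~2 of that proof shows that an absolutely continuous ergodic stationary measure is a multiple of the restriction of $\vol_s$ to an invariant set. These two deductions use only that $\Gamma$ is non-elementary and preserves $\Omega$. So $\mu$ is invariant. \qed

\section{Random dynamics near the cubic}

We now prove Theorem~\ref{thm:empirical}. Write $\cC=C_X(\K)$. Let $N$ be its normal bundle in $X(\K)$, let $N^\times$ be the complement of the zero section, and let $\rho$ be a smooth norm on $N$. In setting (R) we choose $\Omega$ real. The Markov operator is $P\varphi=\int\varphi\circ g\,d\nu(g)$.

\subsection{The limit operator}
At a point of $\cC$, the linear map $\int Dg\,d\nu(g)$ has eigenvalues $1$ and $\int\varepsilon_g\,d\nu<1$. Call $\K$-analytic local coordinates $(t,y)$ \textbf{adapted} if $\cC=\{y=0\}$, if $\partial_y$ spans the second eigenline along $\cC$, and if $\Omega=dt\wedge dy/y$.

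Such coordinates exist. First choose $t$ so that $dt$ restricts to the residue of $\Omega$ and kills the second eigenline. Then $\Omega=\psi\,dt\wedge dy/y$ with $\psi(t,0)=1$, and we multiply $y$ by $\exp\int_0^y(\psi(t,\xi)-1)\,d\xi/\xi$. Comparing the two expressions of $\Omega$ shows that two adapted systems are related by
\[
t'=t+\text{const}+O(y^2),\qquad y'=c(t)\,y\,(1+O(y^2)).
\]
Each system gives coordinates on $N$, also denoted $(t,y)$. By a partition of unity, we identify a neighborhood of $\cC$ with a neighborhood of the zero section. We do this by a diffeomorphism of the form $(t+\alpha,\,y(1+\beta))$ in every adapted system, where $\alpha$ and $\beta$ are smooth and $O(|y|^2)$.

Since $g\in\Gamma$ preserves $\Omega$, in adapted coordinates it reads
\[
g(t,y)=\big(t+a_g(t)y+O(y^2),\ \varepsilon_g\,y\,(1-a_g'(t)y+O(y^2))\big).
\]
This extends the definition of $a_g$ to odd elements. We have $a_{gh}=a_h+\varepsilon_ha_g$, and our choice of $\partial_y$ gives $\int a_g\,d\nu=0$.

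For a function $H$ on $N^\times$, let $V_H=y(\partial_yH\,\partial_t-\partial_tH\,\partial_y)$ be its Hamiltonian vector field for $dt\wedge dy/y$. Let $V_g$ be the field of $a_g(t)y$, viewed as a real vector field. It preserves the measure $\vol_0=|dt\wedge dy/y|^{\dim_\R\K}$. In the coordinates $(t,\log y)$ on $N^\times$, Taylor's formula gives
\begin{equation}\label{eq:step}
\varepsilon_g\cdot g(z)=z+V_g(z)+Q_g(z)+O(\rho^3),\qquad \int V_g\,d\nu=0 .
\end{equation}
Here $\varepsilon_g$ acts by multiplication in the fibers, $V_g$ is linear in $y$, and $Q_g$ is a real quadratic form in $y$. Consequently, for a function $\varphi$ that is even in $y$,
\begin{equation}\label{eq:PL}
P\varphi-\varphi=L\varphi+O(\rho^3\|\varphi\|_3),\qquad L=\frac12\int V_g^2\,d\nu(g)+V_0 .
\end{equation}
In this formula $\|\varphi\|_3$ is the local $C^3$ norm in the coordinates $(t,\log y)$, and $V_0$ is a vector field quadratic in $y$.

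Apply~\eqref{eq:PL} to $\varphi(z/\epsilon)$, where $\varphi$ is even with compact support in $N^\times$, divide by $\epsilon^2$, and let $\epsilon\to0$. This shows that $L$ does not depend on the chart. The $\Gamma$-invariant volume is $(1+O(\rho))\vol_0$, so integrating against it also gives $\int L\varphi\,d\vol_0=0$. Thus $V_0$ preserves $\vol_0$, and the adjoint of $L$ is $L^*=L-2V_0$.

\begin{lem}\label{lem:hormander}
The real Lie algebra generated by the $V_g$, $g\in\supp(\nu)$, spans the tangent space of $N^\times$ at every point.
\end{lem}

\begin{proof}
By the cocycle relation, the real span of these fields contains $V_g$ for every $g\in\Gamma$. Fix a point of $N^\times$ above $t_0\in\cC$. By Lemma~\ref{lem:a}, there are indices such that $a_{ij}(t_0)\neq0$ and $R=a_{il}/a_{ij}$ is a non-constant elliptic function. Use $a_{ij}(t)y$ as the new fiber coordinate $y$, and let $(t_0,y_0)$ be our point. The algebra contains $V_y=y\partial_t$ and $V_{Ry}$. Taking iterated brackets, it contains
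\[
V_{R^{(m)}y^{m+1}}=(m+1)R^{(m)}y^{m+1}\partial_t-R^{(m+1)}y^{m+2}\partial_y\qquad(m\geq0).
\]
Set $\mathcal R(\tau)=R(t_0+\tau y_0)$. If these fields do not span, there is $(\alpha,\beta)\in\K^2\setminus\{0\}$ with $\operatorname{Re}\beta=0$ and
\[
\operatorname{Re}\big(\beta(m+1)\mathcal R^{(m)}(0)+\alpha\mathcal R^{(m+1)}(0)\big)=0\qquad(m\geq0).
\]
With $\Psi(\tau)=(\alpha+\beta\tau)\mathcal R(\tau)$, this says that $\Psi(\tau)+\overline{\Psi(\bar\tau)}$ is constant.

In setting (R), $\beta=0$ and $\mathcal R$ is constant, a contradiction. In setting (C), the set of poles of $\mathcal R$ agrees with its complex conjugate up to a finite set. It is a non-empty finite union of cosets of a lattice $\Lambda$ with $\C/\Lambda\simeq C$. So $\Lambda$ and $\overline\Lambda$ are commensurable, and $C$ is isogenous to its conjugate, again a contradiction.
\end{proof}

\subsection{Homogeneous functions}
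Let $\cH_d$ be the space of smooth real functions on $N^\times$ such that $\varphi(cz)=|c|^d\varphi(z)$ for $c\in\R^*$. Then $L\cH_d\subset\cH_{d+2}$. The space $\cH_0$ consists of the smooth functions on the compact connected manifold $\mathbb S=N^\times/\R^*$. The measure $\vol_0$ induces a smooth probability measure $m$ on $\mathbb S$, which projects to $\leb_C$.

\begin{lem}\label{lem:solve}
There is a positive function $u\in\cH_{-2}$ with $Lu=0$. Every $f\in\cH_0$ with $\int f\,dm=0$ belongs to $L\cH_{-2}$.
\end{lem}

\begin{proof}
Consider the operator $\mathcal A\phi=L(\rho^{-2}\phi)$ on $\mathbb S$. Integration by parts on the compact quotient $N^\times/2^{\Z}$ shows that its adjoint for $m$ is $\mathcal A^*=\rho^{-2}L^*$. This operator has no term of order zero, so it generates a diffusion on $\mathbb S$. By Lemma~\ref{lem:hormander}, its diffusion fields $\rho^{-1}V_g$ satisfy Hörmander's condition.

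By Hörmander's estimates~\cite{Hormander}, both operators are hypoelliptic and satisfy the Fredholm alternative on $C^\infty(\mathbb S)$. By Bony's maximum principle~\cite{Bony}, the kernel of $\mathcal A^*$ consists of the constants. This proves the second assertion. An invariant probability measure of the diffusion has a smooth density $\phi_0$ with $\mathcal A\phi_0=0$. The maximum principle gives $\phi_0>0$, and we take $u=\rho^{-2}\phi_0$.
\end{proof}

Set $\kappa=\frac1{2u}\int(V_gu)^2\,d\nu\in\cH_0$. Since $u$ is not locally constant, Lemma~\ref{lem:hormander} gives $\bar\kappa=\int\kappa\,dm>0$. The chain rule yields
\[
L(u\log u)=\kappa,\qquad L(u^\theta)=\theta(\theta-1)u^{\theta-1}\kappa .
\]
Choose $\psi\in\cH_{-2}$ with $L\psi=\kappa-\bar\kappa$, and define
\[
w=\frac{u\log u-\psi}{\bar\kappa},\qquad v_\theta=u^\theta-(\theta-1)u^{\theta-1}\psi\in\cH_{-2\theta}.
\]
For $\theta$ close to $1$, the function $v_\theta$ is positive, and
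\begin{equation}\label{eq:wv}
Lw=1,\qquad Lv_\theta=(\theta-1)\,u^{\theta-1}\big(\bar\kappa+O(\theta-1)\big).
\end{equation}

We restrict all these functions to a neighborhood of the zero section and extend them smoothly to $X(\K)\setminus\cC$, keeping positive functions positive and $\rho\leq1/2$. By~\eqref{eq:step} and~\eqref{eq:PL}, for $\varphi\in\cH_d$ and $g\in\supp(\nu)$,
\begin{equation}\label{eq:errors}
\varphi\circ g-\varphi=O(\rho^{d+1}),\qquad P\varphi-\varphi=L\varphi+O(\rho^{d+3}).
\end{equation}
The same holds for $w$, with $d=-2$ and an extra factor $|\log\rho|$ in the error terms.

By our hypotheses and Theorem~\ref{thm:measures}, every stationary measure on $X(\K)$ is carried by $\cC$. By Breiman's theorem~\cite[\S 3.2]{BQ}, the cluster values of $(\mu_n)$ are almost surely stationary. So they are carried by $\cC$, and
\begin{equation}\label{eq:escape}
\frac1n\sum_{j<n}\rho(x_j)^{1/2}\longrightarrow0\quad\text{almost surely and in }L^1 .
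\end{equation}

\subsection{Convergence in probability}
We have $Pu-u=O(\rho)$. With~\eqref{eq:escape}, this gives $\E[u(x_n)]=o(n)$, that is,
\[
\E[\rho(x_n)^{-2}]=o(n).
\]
Let $f$ be a smooth function on $X(\K)$ with $\int f\,d\leb_C=0$. Apply Lemma~\ref{lem:solve} to the pull-back of $f|_\cC$ to $\mathbb S$. We obtain $\varphi\in\cH_{-2}$ with $P\varphi-\varphi=f+O(\rho)$. Therefore
\[
\sum_{j<n}f(x_j)=\varphi(x_n)-\varphi(x_0)-W_n+O\Big(\sum_{j<n}\rho(x_j)\Big),
\]
where $W_n=\sum_{j<n}\big(\varphi(x_{j+1})-P\varphi(x_j)\big)$ is a martingale. Its increments are $O(\rho(x_j)^{-1})$ by~\eqref{eq:errors}, so $\E[W_n^2]=o(n^2)$. Also $\E|\varphi(x_n)|=o(n)$. Hence $\int f\,d\mu_n\to0$ in $L^1$, which proves Assertion~(1).

\subsection{Deep excursions}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $f_0,\dots,f_{n-1}$, and set $\xi_n=\rho(x_n)^{-2}/n$.

\begin{lem}\label{lem:deep}
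There is $\delta>0$ such that, almost surely, $\xi_n>\delta$ for infinitely many $n$.
\end{lem}

\begin{proof}
Fix $\theta\in(1,3/2)$ close to $1$. By~\eqref{eq:wv} and~\eqref{eq:errors}, there are constants $c,A>0$ with
\[
Pw-w\geq1-A\rho^{1/2},\qquad Pv_\theta-v_\theta\geq c\rho^{2-2\theta}-A .
\]
For $n\geq2$, set
\[
G_n=\frac{w(x_n)}{n\log n}+\frac{v_\theta(x_n)}{n^\theta}.
\]
When $\xi_n\leq1$, we have $w(x_n)=O(\xi_n\,n\log n)$ and $v_\theta(x_n)=O(\xi_n\,n^\theta)$. So replacing $n$ by $n+1$ in the two denominators changes $G_n$ by $O(\xi_n/n)$. With new constants, we get
\[
\E[G_{n+1}-G_n\mid\mathcal F_n]\geq\frac{1-A\rho(x_n)^{1/2}}{(n+1)\log(n+1)}-\frac A{n^\theta}+\frac{c\,\xi_n^{\theta-1}-A\,\xi_n}{n}.
\]
Choose $\delta\in(0,1)$ so that the last term is non-negative when $\xi_n\leq\delta$. The second term is summable. By~\eqref{eq:escape} and summation by parts, the sum of the first terms tends to $+\infty$ almost surely.

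Fix $n_0\geq 2$ and stop the process at the first time $n\geq n_0$ with $\xi_n>\delta$. Since $\rho(x_{n+1})/\rho(x_n)$ is bounded above and below, the stopped process $G_n$ has bounded increments. So does the martingale in its Doob decomposition. On the event that the process never stops, $G_n$ is bounded and its compensator tends to $+\infty$, so the martingale tends to $-\infty$. A martingale with bounded increments almost surely either converges or oscillates between $-\infty$ and $+\infty$. Hence this event has probability zero.
\end{proof}

Let $\operatorname{dist}$ be the Kantorovich distance between probability measures on $X(\K)$.

\begin{lem}\label{lem:steer}
Let $\mu$ be a probability measure on $\cC$, and let $\eta,T>0$. There are $p,\epsilon_0>0$ with the following property. If $\epsilon=\rho(x_0)\leq\epsilon_0$, then $\operatorname{dist}(\mu_{\lfloor T\epsilon^{-2}\rfloor},\mu)<\eta$ with probability at least $p$.
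\end{lem}

\begin{proof}
By compactness, it suffices to bound the lower limit of this probability along a sequence of starting points such that $\epsilon\to0$ and $x_0/\epsilon\to z_*\in N^\times$.

Set $z_n=\varepsilon_{f_{n-1}\cdots f_0}\cdot x_n$. By~\eqref{eq:step}, its increments are $\pm V_{f_n}(z_n)+Q_{f_n}(z_n)+O(\rho^3)$, with an $\mathcal F_n$-measurable sign. Their conditional mean and covariance agree with the coefficients of $L$ up to $O(\rho^3)$, and their size is $O(\rho)$. The diffusion approximation theorem~\cite[Ch.~7, Thm.~4.1]{EK} therefore applies. After cutting off the coefficients outside an arbitrary compact set, it shows that $\tau\mapsto\epsilon^{-1}z_{\lfloor\tau\epsilon^{-2}\rfloor}$ converges in law to the diffusion with generator $L$ started at $z_*$.

Since $\cC$ is connected, there is a continuous path $[0,T]\to N^\times$ starting at $z_*$ whose projection to $\cC$ has normalized occupation measure within $\eta/2$ of $\mu$. By the support theorem~\cite{SV}, a diffusion whose diffusion fields satisfy Hörmander's condition stays uniformly close to any given continuous path with positive probability. Lemma~\ref{lem:hormander} and the portmanteau theorem conclude the proof.
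\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:empirical}}
Fix a probability measure $\mu$ on $\cC$, a number $\eta>0$ and an integer $n_0$. Let $\mathcal E$ be the event that $\operatorname{dist}(\mu_n,\mu)<2\eta$ for some $n\geq n_0$.

Suppose that $n$ is large and $\xi_n>\delta$. Then $n'=\lfloor T\rho(x_n)^{-2}\rfloor$ is at least $T\delta n-1$. Choose $T$ so large that $\mu_{n+n'}$ is within $\eta$ of the empirical measure of its last $n'$ steps. The Markov property and Lemma~\ref{lem:steer} give $\operatorname{Prob}(\mathcal E\mid\mathcal F_n)\geq p$. By Lemma~\ref{lem:deep}, this almost surely happens for infinitely many $n$. By Lévy's zero-one law, $\mathcal E$ has probability $1$. Now let $\mu$ range over a countable dense set, $\eta$ over $1,\frac12,\frac13,\dots$, and $n_0$ over the integers. This proves Assertion~(2).

For Assertion~(3), take $\theta<1$ close to $1$. By~\eqref{eq:wv} and~\eqref{eq:errors}, $Pv_\theta\leq v_\theta$ on a set $\{\rho<\rho_0\}$. As long as the trajectory stays in this set, $v_\theta(x_n)$ is a positive supermartingale. So it is almost surely bounded on the event that the trajectory stays there from some time on. But $v_\theta(x_n)$ is almost surely unbounded, by~\eqref{eq:escape}. Hence the trajectory returns infinitely often to the compact set $\{\rho\geq\rho_0\}$.

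By Theorem~\ref{thm:orbits}, every point of this compact set has a dense orbit in $X(\K)$. Suppose that $\supp(\nu)$ generates $\Gamma$ as a semigroup, and fix a non-empty open set. By compactness, the walk reaches it from $\{\rho\geq\rho_0\}$ in bounded time with probability bounded below. So it is almost surely visited, and the trajectory is almost surely dense. \qed

\medskip

Two restrictions remain in our results, and they lead to the following problem.

\begin{que}
Does Theorem~\ref{thm:measures}(2) hold on the whole complex surface under Condition~{\rm(M)} alone? For real parameters, what are the limits of $(\mu_n)$ when the starting point is not real?
\end{que}

\end{document}
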